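\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\def\DA{\mathcal D(A)}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cB{\mathcal B}
\def\cK{\mathcal K}
\def\cI{\mathcal I}
\def\cT{\mathcal T}

\title{Optimal Resolution for Spectrally Filtered\\ Discrete-in-time Data Assimilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much spatial resolution is needed to recover a solution of the periodic two-dimensional Navier--Stokes equations by inserting filtered observations at discrete times. We first show that the algorithm of Celik, Olson and Titi converges with no lower bound on the time between observations, for any force that is bounded in $L^2$. We then replace its sharp spectral cutoff by a Helmholtz filter. With frequent observations of either standard type, convergence then holds once $h^{-2}$ exceeds a constant multiple of the Grashof number $G$. No algorithm can do better over these classes of interpolants. For the sharp cutoff, type-I interpolants and time step $\delta$, the required value of $h^{-2}$ is of exact order $1/\delta$ when $G^{-3/2}\le\delta\le(G\sqrt{\log G})^{-1}$. For long time steps it grows exponentially in $\delta G$, whatever the filter.
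\end{abstract}

\section{Introduction}

A downscaling data assimilation algorithm reconstructs the fine scales of a flow from coarse measurements and the equations of motion. Two practical questions are how fine and how frequent the measurements must be. We address both for direct insertion.

Hayden, Olson and Titi \cite{HOT} proved convergence of direct insertion when the low Fourier modes are observed. Celik, Olson and Titi \cite{COT} extended this to the general interpolants of Azouani, Olson and Titi \cite{AOT} by applying a spectral cutoff $\lambda$ to the data. Their main theorem says that for each time step $\delta$ some $\lambda$ and some resolution $h$ give exponential convergence. For $\delta\le1$ and type-I interpolants, their proof needs $\lambda\gtrsim G^2/\delta$ and $h^2\lambda\lesssim\delta$, so it degenerates as observations become frequent. They suggest that a minimal time between insertions is a physical requirement. For type-II interpolants they also impose extra regularity on a time-dependent force.

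The benchmark for resolution is the theorem of Jones and Titi \cite{JT} that $O(G)$ modes, nodes or volume elements are determining. Cheskidov and Dai \cite{CD} improve the count of modes for flows that are not highly intermittent. Continuous nudging converges when $h^{-2}\gtrsim G\log G$ \cite{AOT}, and discrete-in-time nudging with type-I interpolants is treated by Foias, Mondaini and Titi \cite{FMT}. We know of no earlier discrete-in-time algorithm shown to reach the order $G$ for general interpolants, and of no earlier lower bound of that order.

We choose units in which the viscosity is $1$ and the periodic domain is $[0,2\pi]^2$. Let $H$ and $V$ be the mean-zero divergence-free fields in $L^2$ and $H^1$, with norms $|w|$ and $\|w\|=|\nabla w|$. Let $P_\sigma$ be the orthogonal projection onto $H$, and put $A=-\Delta$ and $B(u,w)=P_\sigma(u\cdot\nabla w)$. We write $P_\lambda$ for the projection onto the modes $|k|^2\le\lambda$, and $Q_\lambda=I-P_\lambda$. The reference solution satisfies
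\begin{equation}\label{nse}
\frac{dU}{dt}+AU+B(U,U)=f,\qquad |f(t)|\le G,\qquad \|U(t_0)\|\le2G,
\end{equation}
where $G\ge3$ is an upper bound for the Grashof number. Every solution eventually enters the ball $\|U\|\le2G$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

\begin{definition}
A linear operator $I_h$ is a \emph{type-I}, respectively \emph{type-II}, \emph{interpolant with constant $\eta$} if
\[
\|w-I_hw\|_{L^2}^2\le\eta\|w\|^2,\qquad\text{respectively}\qquad
\|w-I_hw\|_{L^2}^2\le\eta\|w\|^2+\eta^2|Aw|^2,
\]
for all $w\in V$, respectively all $w\in\DA$.
\end{definition}

The interpolants of \cite{AOT,COT} satisfy this with $\eta=\max(c_1,1)h^2$, where $c_1$ is the constant used in \cite{COT}. For the usual examples, $1/\eta$ is proportional to the number of measurements. In the type-II case we assume $U(t_n)\in\DA$, so that the observations are defined.

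\begin{definition}\label{alg}
Let $t_n\to\infty$ with $0<\delta_n=t_n-t_{n-1}\le\delta$. Let $J_n=\phi_nP_\sigma I_h$, where the \emph{filter} $\phi_n$ is a bounded real function of $A$. Given a first guess $\tilde u_0\in V$, set
\[
u(t_n)=\tilde u_n+J_n\big(U(t_n)-\tilde u_n\big),
\]
let $u$ solve the equation in \eqref{nse} on $[t_n,t_{n+1})$, and set $\tilde u_{n+1}=u(t_{n+1}^-)$. We write $v=U-u$ and $\tilde v_n=U(t_n)-\tilde u_n$.
\end{definition}

The algorithm of \cite{COT} is the case of the \emph{sharp filter} $\phi_n=P_\lambda$, with $\tilde u_0=0$ and $\delta_n=\delta$. Our first result contains its convergence theorem. It needs neither a minimal gap nor additional regularity of $f$.

\begin{theorem}\label{thmA}
Use the sharp filter. Put $\|w\|_*=\|w\|$ for type I and $\|w\|_*=\|w\|+\lambda^{-1/2}|Aw|$ for type II. Let $R\ge G$ satisfy $\|\tilde v_0\|\le R$ and, for type II, $|A\tilde v_0|\le R^2$. Suppose that
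\[
\lambda\ge C\,\Gamma R^2\log R\quad\text{and}\quad\eta\lambda\le c,\qquad\text{where}\quad
\Gamma=\exp\big(CG\sqrt{\log G}\,(\sqrt\delta+\delta)\big).
\]
Then for every sequence of observation times as in Definition \ref{alg},
\[
\|v(t)\|_*\le8\|\tilde v_0\|_*\,e^{-\gamma(t-t_0)},\qquad\gamma=\min(1/\delta,R^2).
\]
\end{theorem}

To lower the resolution, we fix a large absolute constant $C_0$ and a parameter $\mu\ge C_0G$, and define
\begin{equation}\label{param}
b=\mu+\frac{C_0G^2\log G}{\mu},\qquad\Lambda=\mu e^{b\delta},\qquad
\kappa=\frac{\mu^2}{b}(e^{b\delta}-1),\qquad\theta_n=\frac{1-e^{-b\delta_n}}{1-e^{-b\delta}}.
\end{equation}
The \emph{Helmholtz filter} is $\phi_n=\theta_n(I+A/\kappa)^{-1}$ for $n\ge1$. For equally spaced times, $\theta_n=1$.

Gains that are functions of $A$ are familiar from 3DVAR; see Brett et al.\ \cite{Brett} and, for general observations in continuous time, Biswas and Branicki \cite{BB}. Corrections proportional to the time step also appear in \cite{CFL}. We recall that such a relaxation has been proposed for the present algorithm by Celik and Olson, though we cannot supply a reference. We claim no novelty for these devices, only for the estimates.

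\begin{theorem}\label{thmB}
Let $u(t_0)\in V$, and suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The filter is sharp, $I_h$ is of type I, $\delta_n=\delta$, $\lambda\ge8\Lambda$ and $\eta\lambda\le\frac1{16}\min(1,\mu\delta)$.
\item[(b)] The filter is Helmholtz, $I_h$ is of type I and $\eta\Lambda\le\frac1{16}$.
\item[(c)] The filter is Helmholtz, $I_h$ is of type II, $\|u(t_0)\|\le2G$ and $\eta\Lambda(1+\delta\mu G^2)^{1/2}\le c$.
\end{enumerate}
Then
\[
\|v(t)\|^2\le(1+\kappa)e^{\mu}\,\|v(t_0)\|^2\,e^{-\mu(t-t_0)/2}.
\]
In (a), no condition on $\eta$ is needed if $I_h=P_\lambda$.
\end{theorem}

Take $\mu=C_0G$. Then the Helmholtz filter converges under the single resolution condition
\begin{equation}\label{opt}
1/\eta\ge CG,
\end{equation}
for arbitrary observation times with gaps at most $1/(G\log G)$ for type I, or at most $G^{-3}$ for type II.

To state the converse, let $\delta_n=\delta$ and $\phi_n=\phi$. Call the algorithm \emph{stable at resolution $\eta$} if the following holds for every smooth steady solution of \eqref{nse} and every finite-rank type-I interpolant with constant $\eta$: there is $M$ such that $\sup_n\|\tilde v_n\|\le M\|\tilde v_0\|$ for all sufficiently small $\tilde v_0\in V$. The type-I conclusions of Theorems \ref{thmA} and \ref{thmB} imply this property.

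\begin{theorem}\label{thmC}
Let $G$ exceed a suitable absolute constant.
\begin{enumerate}
\item[(a)] If $1/\eta\le cG$, there are a finite-rank type-I interpolant with constant $\eta$, a smooth time-periodic force and two solutions $U_\pm$ of \eqref{nse} such that $I_hU_+(t)=I_hU_-(t)$ for all $t$, while $|U_+(t)-U_-(t)|$ is a positive constant.
\item[(b)] For any filter and any $\delta>0$, stability at resolution $\eta$ requires $1/\eta\ge cGe^{c\delta G}$.
\item[(c)] For the sharp filter and $\delta\le c/G$, stability at resolution $\eta$ requires
\[
\lambda\ge cG\qquad\text{and}\qquad1/\eta\ge c\min(1/\delta,\,G^{3/2}).
\]
The first condition is necessary even for the single interpolant $I_h=P_\lambda$.
\end{enumerate}
\end{theorem}

Type-I interpolants are also of type II. Thus (a) shows that no algorithm of any kind can improve \eqref{opt} over either class. By (c) and Theorem \ref{thmB}(a), the algorithm of \cite{HOT} needs exactly order $G$ modes when $\delta\le1/(G\log G)$.

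\begin{corollary}\label{cor}
For large $G$, let $N_S$ and $N_H$ be the infimum of those $1/\eta$ for which some sharp filter, respectively some Helmholtz filter, is stable at resolution $\eta$. Then
\[
\begin{array}{ll}
cG\le N_H\le CG&\text{if }\delta\le1/(G\log G),\\[3pt]
c/\delta\le N_S\le C/\delta&\text{if }G^{-3/2}\le\delta\le1/(G\sqrt{\log G}),\\[3pt]
cG^{3/2}\le N_S\le CG^2\log G&\text{if }\delta\le G^{-3/2},\\[3pt]
cGe^{c\delta G}\le N_S,\,N_H\le CGe^{C\delta G\sqrt{\log G}}\qquad&\text{if }\delta\ge1/G.
\end{array}
\]
\end{corollary}

\begin{proof}
The lower bounds are Theorem \ref{thmC}. The first upper bound is \eqref{opt}. For the second, use Theorem \ref{thmB}(a) with $\mu=C_0G\max(1,\delta G\log G)$ and $\lambda=8\Lambda$. Then $b\delta\le C$, so $\eta\le c\delta$ suffices. The same choice gives the third bound when $\delta\ge1/(G^2\log G)$, and Theorem \ref{thmA} gives it for smaller $\delta$. For the last, take $\mu=C_0G\sqrt{\log G}$.
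\end{proof}

Section 2 collects estimates for the difference of two solutions. Sections 3 and 4 prove convergence for type-I and type-II interpolants. Section 5 proves the lower bounds, and Section 6 lists what remains open.

\section{Preliminaries}

We use the standard inequalities
\begin{equation}\label{sob}
\|w\|_{L^4}^2\le C|w|\|w\|,\qquad\|w\|_{L^\infty}^2\le C|w||Aw|,\qquad\|w\|_{L^p}\le C\sqrt p\,\|w\|\quad(p\ge2).
\end{equation}
For $K\ge2$, applying Cauchy--Schwarz to the Fourier series gives
\begin{equation}\label{bg}
\|P_Kw\|_{L^\infty}^2\le C\log K\,\|w\|^2,\qquad\|Q_Kw\|_{L^\infty}^2\le CK^{-1}|Aw|^2.
\end{equation}

In the periodic case $(B(w,w),Aw)=0$; see \cite{CF}. Hence any strong solution $w$ with force $f$ satisfies $\frac d{dt}\|w\|^2+|Aw|^2\le G^2$, and so $\|w(t)\|\le\max(\|w(s)\|,G)$ for $t\ge s$. For the reference solution this gives
\begin{equation}\label{apriori}
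\|U\|\le2G,\qquad\int_s^t|AU|^2\le G^2(4+t-s),\qquad\int_{t_0}^te^{-(t-s)}|AU(s)|^2\,ds\le CG^2.
\end{equation}

Between observations, the error satisfies
\begin{equation}\label{veq}
\frac{dv}{dt}+Av+N=0,\qquad N=B(u,v)+B(v,U).
\end{equation}
Throughout we write $Y=|v|^2$, $X=\|v\|^2$ and $Z=|Av|^2$.

\begin{lemma}\label{diff}
Between observations, for any $\mu>0$ and $K\ge2$,
\begin{align}
X'+Z+\mu X&\le C\mu^{-1}|AU|^2X+\mu^2Y,\label{dX}\\
Y'&\le C\big(|AU|\sqrt{\log K}+K^{-1}|AU|^2\big)Y,\label{dY}\\
Z'&\le C\|u\|^2Z+C\|v\|_{L^\infty}^2|AU|^2,\label{dZ}\\
\|N\|&\le\|u\|_{L^\infty}|Av|+\|v\|_{L^\infty}|AU|.\label{NH1}
\end{align}
\end{lemma}

\begin{proof}
Polarizing $(B(w,w),Aw)=0$ gives $(N,Av)=-(B(v,v),AU)$. By \eqref{sob},
\[
X'+2Z\le C|AU|X^{1/2}(YZ)^{1/4}\le C\mu^{-1}|AU|^2X+\mu(YZ)^{1/2}.
\]
Add $\mu X\le\mu(YZ)^{1/2}$ and use $2\mu(YZ)^{1/2}\le Z+\mu^2Y$ to obtain \eqref{dX}.

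Next, $Y'+2X=-2(B(v,U),v)$. Splitting $U=P_KU+Q_KU$ bounds the right side by
\[
C|AU|\sqrt{\log K}\,Y+CK^{-1/2}|AU|(XY)^{1/2},
\]
which gives \eqref{dY}.

Finally, let $\xi=\curl v$ and $W=\curl U$. Then $\curl N=u\cdot\nabla\xi+v\cdot\nabla W$, which gives \eqref{NH1}. Test the equation for $\xi$ with $-\Delta\xi$. Integration by parts gives
\[
|(u\cdot\nabla\xi,\Delta\xi)|\le\|u\|\,\|\nabla\xi\|_{L^4}^2\le C\|u\|\,|\nabla\xi|\,|\Delta\xi|,
\]
and Young's inequality yields \eqref{dZ}.
\end{proof}

The force does not appear in \eqref{veq}. Viewed as a linear equation for $v$, it has coefficients $u,U\in L^\infty_tV\cap L^2_t\DA$, and Galerkin approximation justifies the estimates above. It also shows that $v$ is continuous in $\DA$ on $(t_n,t_{n+1})$ and has a limit $\tilde v_{n+1}\in\DA$. Continuity extends to $t_n$ if $v(t_n)\in\DA$.

With $r_n=P_\sigma(\tilde v_n-I_h\tilde v_n)$, the update in Definition \ref{alg} reads
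\begin{equation}\label{update}
v(t_n)=(I-\phi_n)\tilde v_n+\phi_nr_n,\qquad u(t_n)=(I-\phi_n)\tilde u_n+\phi_n\big(U(t_n)-r_n\big).
\end{equation}

\section{Type-I Interpolant Observables}

We begin with Theorem \ref{thmA}. The sharp filter leaves $Q_\lambda v$ unchanged and resets $P_\lambda v$. We therefore estimate the high modes from the initial time and the low modes from the latest observation, so that errors do not accumulate with the number of insertions.

We may assume $\tilde v_0\ne0$. Put $\varepsilon=1/32$ and $m(t)=8\|\tilde v_0\|_*e^{-\gamma(t-t_0)}$, and note that $m\le16R$. The next proposition applies to both types.

\begin{proposition}\label{boot}
Assume the hypotheses of Theorem \ref{thmA}. If $\|v(s)\|_*\le m(s)$ for $t_0\le s<t$, then
\[
\|P_\lambda v(t)\|\le3\varepsilon\,m(t),\qquad\|Q_\lambda v(t)\|\le(\tfrac18+\varepsilon)\,m(t).
\]
\end{proposition}

\begin{proof}
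Let $K=C_1R^2\log R$, with $C_1$ large, and let $p=\log K\ge4$. The hypothesis on $\lambda$ allows us to assume $K\le\lambda$.

Before time $t$ we have $\|u\|\le18R$. By \eqref{sob}, the field $u\cdot\nabla v+v\cdot\nabla U$ then has $L^r$ norm at most $C\sqrt p\,Rm$, where $1/r=1/2+1/p$. The $L^r$--$L^2$ estimate for the heat semigroup gives
\[
\|e^{-\tau A}Q_KN(s)\|\le C\sqrt p\,R\,\tau^{-1/2-1/p}e^{-K\tau/2}m(s).
\]
Since $\gamma\le K/4$ and $K^{1/p}=e$, choosing $C_1$ large yields
\begin{equation}\label{duh}
\int_{t_0}^t\|e^{-(t-s)A}Q_KN(s)\|\,ds\le CR\sqrt{\frac{\log K}{K}}\;m(t)\le\varepsilon m(t).
\end{equation}
As $Q_\lambda v$ has no jumps, Duhamel's formula from $t_0$ gives the bound on $Q_\lambda v(t)$.

Let $t\in[t_n,t_{n+1})$. Then $\|\tilde v_n\|_*\le m(t_n)\le e\,m(t)$. Since $\eta\lambda\le1$, we have $|r_n|\le\sqrt\eta\,\|\tilde v_n\|_*$ for either type. Thus \eqref{update} gives
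\[
\|P_\lambda v(t_n)\|\le e\sqrt{\eta\lambda}\,m(t),\qquad|v(t_n)|^2\le C\lambda^{-1}m(t)^2.
\]
Duhamel's formula from $t_n$, together with \eqref{duh}, gives $\|(P_\lambda-P_K)v(t)\|\le2\varepsilon m(t)$.

For the lowest modes, \eqref{dY} with the splitting parameter $G^2$ and \eqref{apriori} give $Y(t)\le C\Gamma Y(t_n)$. Hence
\[
\|P_Kv(t)\|^2\le KY(t)\le C\Gamma K\lambda^{-1}m(t)^2\le\varepsilon^2m(t)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} for type I]
Suppose that $\|v(t)\|>m(t)$ for some $t$, and let $t_*$ be the infimum of such times. Proposition \ref{boot} gives $\|v(t_*)\|\le m(t_*)/2$. This contradicts the right continuity of $v$.
\end{proof}

For Theorem \ref{thmB} we use a norm whose weight decreases between observations and is restored at each of them. On $[t_{n-1},t_n)$, set
\[
\omega(t)=\frac{\mu^2}{b}\big(e^{b(\delta-t+t_{n-1})}-1\big)\ge0,\qquad F=X+\omega Y,\qquad a(t)=\frac{\mu}{8G^2}|AU(t)|^2.
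\]
Then $\omega(t_{n-1})=\kappa$ and $\omega'=-b\omega-\mu^2$. Let $d_n=\min(1,\mu\delta_n)$. Since $b\ge\mu$, the jump of $\omega$ at $t_n$ satisfies
\begin{equation}\label{gain}
g_n:=\kappa-\omega(t_n^-)=\theta_n\kappa=\frac{\mu\Lambda}{b}(1-e^{-b\delta_n})\le\Lambda d_n.
\end{equation}
Similarly $\kappa\le\Lambda$. Also, by \eqref{apriori},
\begin{equation}\label{inta}
\int_{t_0}^ta\le\frac\mu2+\frac\mu8(t-t_0).
\end{equation}

\begin{proposition}\label{lyap}
If $C_0$ is large enough, then between observations
\begin{equation}\label{dF}
F'+Z\le(a-\mu)F.
\end{equation}
Moreover, if $\phi_n$ is the Helmholtz filter, $w\in V$, $z\in H$ and $w^+=(I-\phi_n)w+\phi_nz$, then
\begin{equation}\label{jump}
\|w^+\|^2+\kappa|w^+|^2\le\|w\|^2+\omega(t_n^-)|w|^2+g_n|z|^2.
\end{equation}
\end{proposition}

\begin{proof}
Since $\mu\ge C_0G$, inequality \eqref{dX} gives $X'+Z\le(a-\mu)X+\mu^2Y$. Inequality \eqref{dY} with $K=G$, followed by Young's inequality, gives $Y'\le(a+b-\mu)Y$. These two estimates and the equation for $\omega$ imply \eqref{dF}.

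On the mode $k$, the filter is multiplication by $g_n/s\in[0,1]$, where $s=|k|^2+\kappa$. By convexity,
\[
s|\widehat w^+_k|^2\le(s-g_n)|\widehat w_k|^2+g_n|\widehat z_k|^2.
\]
Summing over $k$ gives \eqref{jump}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(a) and (b)]
In case (b), \eqref{update}, \eqref{gain} and \eqref{jump} give
\[
F(t_n)\le F(t_n^-)+g_n\eta\|\tilde v_n\|^2\le(1+d_n/16)F(t_n^-).
\]
In case (a), $\omega(t_n^-)=0$ and $\kappa=g_n\le\lambda d_n/8$. Since $v(t_n)=Q_\lambda\tilde v_n+P_\lambda r_n$,
\[
F(t_n)\le\big(1+\kappa/\lambda+(\lambda+\kappa)\eta\big)\|\tilde v_n\|^2\le(1+d_n/4)F(t_n^-).
\]
If $I_h=P_\lambda$, then $P_\lambda r_n=0$ and the term containing $\eta$ is absent.

In both cases the jump multiplies $F$ by at most $e^{\mu\delta_n/4}$. Combining this with \eqref{dF} and \eqref{inta} gives
\[
F(t)\le F(t_0)\,e^{\mu/2}e^{-5\mu(t-t_0)/8}.
\]
Finally, $X\le F$ and $F(t_0)\le(1+\kappa)\|v(t_0)\|^2$.
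\end{proof}

\section{Type-II Interpolant Observables}

The residual $r_n$ now depends on $|A\tilde v_n|$. We control this quantity through \eqref{dZ} and \eqref{NH1}, which involve $|AU|$ only under a time integral. This is why no further regularity of $f$ is needed.

\begin{proof}[Proof of Theorem \ref{thmA} for type II]
Suppose that $\|v(s)\|_*\le m(s)$ for $s<t$. Inequalities \eqref{bg} with $K=\lambda$ give, before time $t$,
\[
\|v\|_{L^\infty}^2\le Cm^2\log\lambda,\qquad\|u\|_{L^\infty}^2\le C\big(R^2\log\lambda+\lambda^{-1}|AU|^2\big).
\]
By \eqref{NH1}, it follows that $\lambda^{-1}\|N\|^2\le C\log\lambda\,(R^2+\lambda^{-1}|AU|^2)m^2$.

The function $Q_\lambda v$ has no jumps and satisfies
\[
\frac d{dt}|AQ_\lambda v|^2+\lambda|AQ_\lambda v|^2\le\|N\|^2.
\]
Integrating from $t_0$, and using $\gamma\le\lambda/4$ and \eqref{apriori}, we obtain
\[
\lambda^{-1}|AQ_\lambda v(t)|^2\le\Big(\frac1{64}+\frac{CR^2\log\lambda}{\lambda}\Big)m(t)^2\le(\tfrac18+\varepsilon)^2m(t)^2.
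\]
Also $\lambda^{-1/2}|AP_\lambda v|\le\|P_\lambda v\|$. Proposition \ref{boot} therefore gives
\[
\|v(t)\|_*\le(\tfrac14+8\varepsilon)m(t)=m(t)/2.
\]
Right continuity finishes the proof as before.
\end{proof}

We turn to Theorem \ref{thmB}(c). Let $R^2=C_2\Lambda G^2$, where $C_2\ge8$ is chosen below, and set
\[
\tau_n=\min(\delta_n,R^{-2}),\qquad\cI_n=(t_n-\tau_n,t_n).
\]
Note that $\mu\tau_n\le1$. We may assume $\eta\Lambda\le1/16$. The next lemma bounds the sampled value of $Z$ by the dissipation just before the observation.

\begin{lemma}\label{sample}
Suppose that the constant $c$ in Theorem \ref{thmB}(c) is small enough, depending on $C_2$. If $\|u\|\le R$ on $\cI_n$, then
\begin{equation}\label{samp}
g_n\eta^2Z(t_n^-)\le\frac1{12}\int_{\cI_n}\Big(Z+\frac{\log G}{R^2}|AU|^2X\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dZ} and \eqref{bg} with $K=G^2$,
\[
Z'\le C\big(R^2+G^{-2}|AU|^2\big)Z+C\log G\,|AU|^2X.
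\]
The coefficient of $Z$ has integral at most $C$ over $\cI_n$. Apply Gronwall's inequality from $s\in\cI_n$ to $t_n$ and integrate in $s$. This bounds $\tau_nZ(t_n^-)$ by $C$ times the integral in \eqref{samp}. It remains to observe that
\[
g_n\eta^2/\tau_n\le\eta^2\mu\Lambda(1+\delta R^2)\le C_2\eta^2\Lambda^2(1+\delta\mu G^2)\le C_2c^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(c)]
We first show that $\|u\|\le R$ for all time. Put $\Phi=\|u\|^2+\omega|u|^2$, so that $\Phi(t_0)\le8\Lambda G^2$. Between observations,
\[
\frac d{dt}\|u\|^2+\frac32|Au|^2\le2G^2,\qquad\frac d{dt}|u|^2\le G^2.
\]
Since $\frac12|Au|^2+\mu^2|u|^2\ge\mu\|u\|^2$ and $b\ge\mu$, we get $\Phi'+|Au|^2+\mu\Phi\le3\Lambda G^2$. Therefore
\begin{equation}\label{Phi}
\Phi(t_n^-)+e^{-1}\int_{\cI_n}|Au|^2\le e^{-\mu\delta_n}\Phi(t_{n-1})+3\Lambda G^2d_n.
\end{equation}

Suppose that $\|u(t_j)\|\le R$ for $j<n$. Then $\|u\|\le R$ and $X\le4R^2$ on $[t_0,t_n)$. By \eqref{update} and \eqref{jump}, for $1\le j\le n$,
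\[
\Phi(t_j)\le\Phi(t_j^-)+2g_j|U(t_j)|^2+2g_j\eta X(t_j^-)+2g_j\eta^2Z(t_j^-).
\]
Use $X\le8G^2+2\Phi$ in the third term. In the fourth, use \eqref{samp} and $Z\le2|AU|^2+2|Au|^2$. This gives
\[
\Phi(t_j)\le(1+d_j/4)\Phi(t_j^-)+\frac13\int_{\cI_j}|Au|^2+9\Lambda G^2d_j+\log G\int_{\cI_j}|AU|^2.
\]
Together with \eqref{Phi}, we obtain
\[
\Phi(t_j)\le e^{-\mu\delta_j/2}\Phi(t_{j-1})+C\Lambda G^2d_j+\log G\int_{\cI_j}|AU|^2.
\]

We iterate this inequality. Since $d_j\le C(1-e^{-\mu\delta_j/2})$, the terms containing $d_j$ telescope. The weighted sum of the integrals is at most $CG^2$, by \eqref{apriori} and $\mu\tau_j\le1$. As $\log G\le\Lambda$, we conclude that $\Phi(t_n)\le C\Lambda G^2$, with $C$ independent of $C_2$. Choosing $C_2\ge C$ closes the induction.

Now set $\Theta(t)=\exp\int_{t_0}^t(\mu-a)$ and $\mathcal F=\Theta F$. By \eqref{dF}, $\mathcal F'+\Theta Z\le0$ between observations. For $s\in\cI_n$ we have $\Theta(t_n)\le e\,\Theta(s)$ and $\Theta(s)X(s)\le\mathcal F(t_{n-1})$. Also $R^{-2}\log G\,|AU|^2\le a$. Hence \eqref{jump} and \eqref{samp} give
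\begin{align*}
\mathcal F(t_n)&\le(1+d_n/16)\mathcal F(t_n^-)+\int_{\cI_n}\Theta Z+\mathcal F(t_{n-1})\int_{\cI_n}a\\
&\le\Big(1+\frac{\mu\delta_n}{16}+\int_{\cI_n}a\Big)\mathcal F(t_{n-1}).
\end{align*}
It follows that
\[
F(t)\le F(t_0)\exp\Big(2\int_{t_0}^ta-\frac{15}{16}\mu(t-t_0)\Big),
\]
and \eqref{inta} completes the proof.
\end{proof}

\section{Lower Bounds on the Resolution}

Parts (a) and (b) of Theorem \ref{thmC} come from a single unstable vortex of radius about $G^{-1/2}$, which a force of norm $G$ can sustain. Smooth unstable vortices are due to Vishik \cite{V}. Our piecewise constant starting point is that of Castro, Faraco, Mengual and Solera \cite{CFMS}, and the passage to small viscosity follows the idea of Albritton, Bru\'e and Colombo \cite{ABC}. We give proofs because we need a particular symmetry and bounds that are uniform in the size of the torus. Fields are now complex valued, and $D=\{|x|<2\}$.

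\begin{lemma}\label{vortex}
There are a field $\bar U=\varpi(r)x^\perp\in C_c^\infty(D)$ with vorticity $\bar W$, a number $z_0$ with $\re z_0>0$, and a nonzero $\xi_0\in L^2(D)$ of the form $\xi_0(r)e^{3i\theta}$, such that on $\mathbb R^2$
\[
z_0\xi_0+\bar U\cdot\nabla\xi_0+(\curl^{-1}\xi_0)\cdot\nabla\bar W=0.
\]
\end{lemma}

\begin{proof}
Write $z_0=-3i\beta$ and $\xi_0=y(r)\bar W'(r)r^{-1}e^{3i\theta}$. It suffices to find an eigenvalue $\beta$ with positive imaginary part of the operator
\[
y\mapsto\varpi y+\frac16\int\min(r/s,s/r)^3\,y(s)\,d\bar W(s)\qquad\text{on }H^1(\tfrac12,2).
\]

First let $\bar W$ equal $1$ for $r<2^{-1/2}$, equal $-1$ for $2^{-1/2}<r<1$, and vanish otherwise. Its mean is zero, $\varpi(2^{-1/2})=\frac12$ and $\varpi(1)=0$. The operator is a rank-two perturbation of multiplication by a real function, so its nonreal eigenvalues are isolated. They are the eigenvalues of the matrix acting on $(y(2^{-1/2}),y(1))$, namely
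\[
\frac16\begin{pmatrix}1&2^{-3/2}\\-2^{-1/2}&1\end{pmatrix}.
\]
These are $\frac16\pm\frac i{12}$.

Now mollify $\bar W$ with a radial kernel. The mean remains zero, so $\bar U$ has compact support. As the mollification scale tends to zero, $\varpi$ converges in $H^1(\frac12,2)$ and $d\bar W$ converges weakly with bounded mass. The integral kernel is a continuous function of $s$ with values in $H^1$, and the unit ball of $H^1$ is equicontinuous. Hence the operators converge in norm, and the eigenvalue persists.
\end{proof}

Place this vortex in the torus $[-\pi\ell,\pi\ell]^2$. Put
\[
\cB w=B(\bar U,w)+B(w,\bar U)=P_\sigma\operatorname{div}(\bar U\otimes w+w\otimes\bar U).
\]
Let $\cH$ be the space of fields in $H$ whose vorticity satisfies $\xi(x^\perp)=-i\xi(x)$. It is invariant under $A$ and $\cB$, and it is orthogonal to its complex conjugate.

\begin{proposition}\label{visc}
There are $\nu_0>0$ and a closed disc $\mathbb D\subset\{\re z>0\}$ such that the following hold for all large $\ell$, with constants independent of $\ell$.
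\begin{enumerate}
\item[(i)] The operator $\cL=-\nu_0A-\cB$ on $\cH$ has an eigenvalue in $\mathbb D$. For $z\in\partial\mathbb D$ and $y\in\cH$, we have $|(z-\cL)^{-1}y|\le C|y|$.
\item[(ii)] If $0\le s\le1$, $\re z\ge0$ and $\varphi\in\cH$ solves $z\varphi+\nu_0A\varphi+s\cB\varphi=0$, then $|\varphi|\le C\|\varphi\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the space of $g\in L^2(D)$ with $g(x^\perp)=-ig(x)$. For $\re z>0$, define
\[
\cK_{\nu,\ell}(z)g=\nabla\bar W\cdot\curl^{-1}(z-\nu\Delta+\bar U\cdot\nabla)^{-1}g.
\]
Let $\cK_0(z)$ be the corresponding operator on the plane with $\nu=0$. These are holomorphic families of compact operators on $\mathcal G$. The number $z$ is an eigenvalue of $-\nu A-\cB$ on $\cH$ exactly when $I+\cK_{\nu,\ell}(z)$ has a kernel.

By Lemma \ref{vortex}, $I+\cK_0(z_0)$ has a kernel. Also $\cK_0(z)\to0$ as $\re z\to\infty$. By the analytic Fredholm theorem, there is a small disc $\mathbb D$ centered at $z_0$ such that $I+\cK_0$ is invertible on $\partial\mathbb D$.

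We claim that $\cK_{\nu,\ell}\to\cK_0$ in norm, uniformly on $\mathbb D$, as $\nu\to0$ and $\ell\to\infty$. Take sequences $\nu_j\to0$, $\ell_j\to\infty$, $z_j\to z$ and $g_j\rightharpoonup g$. Advection--diffusion is a contraction on $L^1$ and $L^2$, so
\[
\xi_j=(z_j-\nu_j\Delta+\bar U\cdot\nabla)^{-1}g_j
\]
is bounded in both spaces. Any weak limit solves $(z+\varpi\partial_\theta)\xi=g$, which has a unique solution in $L^2(\mathbb R^2)$.

The periodic Biot--Savart kernel differs from the planar one by $O(1/\ell_j)$. By the $L^1$ bound, the vorticity in $|x|>\rho$ contributes $O(1/\rho)$ to the velocity in $D$. The vorticity in $|x|\le\rho$ contributes through a compact operator. Thus $\curl^{-1}\xi_j$ converges strongly in $L^2(D)$, and $\cK_{\nu_j,\ell_j}(z_j)g_j\to\cK_0(z)g$. Since also $\cK_0(z_j)g_j\to\cK_0(z)g$, the claim follows.

For small $\nu$ and large $\ell$, the inverse of $I+\cK_{\nu,\ell}$ is therefore uniformly bounded on $\partial\mathbb D$. If it existed throughout $\mathbb D$, the maximum principle would bound it at $z_0$. This is impossible once $\cK_{\nu,\ell}(z_0)$ is close to $\cK_0(z_0)$. Fixing a small $\nu=\nu_0$, we obtain the eigenvalue.

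For $z\in\partial\mathbb D$, let $w=(z-\cL)^{-1}y$ and $w^0=(z+\nu_0A)^{-1}y$. Then $g^0=\curl\cB w^0$ lies in $\mathcal G$, with norm at most $C|y|$. The vorticity of $w-w^0$ is $(z-\nu_0\Delta+\bar U\cdot\nabla)^{-1}g$, where $(I+\cK_{\nu_0,\ell}(z))g=-g^0$. The $L^1$ and $L^2$ bounds above give $\|w\|_{L^2(D)}\le C|y|$. Since
\[
w-w^0=-(z+\nu_0A)^{-1}\cB w
\]
and $\bar U$ is supported in $D$, we get $|w|\le C|y|$. This proves (i).

For (ii), note that $\varphi$ is even and $\bar U$ is odd. So $S=\bar U\otimes\varphi+\varphi\otimes\bar U$ has mean zero and is supported in $D$. Consequently $|\int Se^{-ik\cdot x}|\le C|k|\|S\|_{L^2}$, and $\|S\|_{\dot H^{-1}}\le C\|S\|_{L^2}$ uniformly in $\ell$. Using $|z+\nu_0|k|^2|\ge\nu_0|k|^2$ and the scale-invariant first inequality in \eqref{sob}, we find
\[
|\varphi|\le C\|S\|_{\dot H^{-1}}\le C\|\varphi\|_{L^4}\le C|\varphi|^{1/2}\|\varphi\|^{1/2}.\qedhere
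\]
\end{proof}

The change of variables $w\mapsto(\ell/\nu_0)w(\ell x,\ell^2t/\nu_0)$ returns us to the original torus and unit viscosity. The rescaled vortex $U_*$ satisfies $B(U_*,U_*)=0$, and $|AU_*|$ is a constant multiple of $\ell^2$. Choose $\ell$ so that $|AU_*|=G/2$. Then $U_*$ is a steady solution of \eqref{nse} with $f=AU_*$. Its linearization on $\cH$ has an eigenvalue with real part at least $cG$. The eigenfunctions in Proposition \ref{visc}(ii) now satisfy
\begin{equation}\label{quot}
\|\varphi\|^2\ge cG|\varphi|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmC}(a)]
Let $\cL_s$ be the linearization about $sU_*$ on $\cH$. The compact operator $e^{\cL_s}$ depends continuously on $s$ in norm, and so does its spectral radius. This radius is less than $1$ at $s=0$ and greater than $1$ at $s=1$. Hence, for some $s\in(0,1)$, there are a real $\beta$ and a nonzero $\varphi\in\cH$ with $\cL_s\varphi=i\beta\varphi$.

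Put $w=\epsilon\re(e^{i\beta t}\varphi)$. Direct substitution shows that $U_\pm=sU_*\pm w$ both solve the Navier--Stokes equations with the force
\[
f=sAU_*+B(w,w).
\]
For small $\epsilon$, the bounds in \eqref{nse} hold. Since $\varphi$ is orthogonal to $\bar\varphi$, the norm $|w(t)|$ is constant.

Let $\Pi$ be the $V$-orthogonal projection onto the span of $\varphi$ and $\bar\varphi$. It is a real operator, and \eqref{quot} gives $|\Pi y|\le CG^{-1/2}\|y\|$. Set $I_h=P_{4/\eta}(I-\Pi)$. Then $I_hw=0$, and
\[
|y-I_hy|\le\big(\tfrac12\sqrt\eta+CG^{-1/2}\big)\|y\|\le\sqrt\eta\,\|y\|
\]
whenever $1/\eta\le cG$.
\end{proof}

For the remaining parts we treat the interpolation error as an unknown feedback. The next lemma and the Schwarz lemma argument after it adapt standard reasoning from robust control; see \cite{DFT}.

Let $T$ be the time-$\delta$ solution operator of the equations linearized about a smooth steady solution. It is compact from $H$ to $V$. The derivative at zero of the map $\tilde v_n\mapsto\tilde v_{n+1}$ is $T(I-\phi P_\sigma I_h)$. Stability implies that this operator is power bounded on $V$, so it has no eigenvalue outside the closed unit disc.

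\begin{lemma}\label{gainlem}
Suppose that the algorithm is stable at resolution $\eta$. Let $\cH$ be any closed subspace of $H$ that is invariant under $T$ and functions of $A$, and orthogonal to its complex conjugate. Then
\[
\cT(\zeta)=\big(\zeta-T(I-\phi)\big)^{-1}T\phi
\]
is holomorphic for $|\zeta|>1$, and $\|\cT(\zeta)x\|\le\eta^{-1/2}|x|$ for $x\in\cH$.

Consequently, if $x_0,x_1,\ldots$ is a finitely supported sequence in $\cH$, $w_0=0$ and $w_{n+1}=T((I-\phi)w_n+\phi x_n)$, then
\begin{equation}\label{l2}
\sum_n\|w_n\|^2\le\eta^{-1}\sum_n|x_n|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi\colon V\to H$ be a real finite-rank operator of norm less than $\sqrt\eta$. For large $K$, the operator $P_K(I-\Pi)$ is a finite-rank type-I interpolant with constant $\eta$. Letting $K\to\infty$ shows that the compact operator $T(I-\phi+\phi\Pi)$ has no eigenvalue with $|\zeta|>1$. The case $\Pi=0$ shows that $\cT$ is defined and holomorphic there.

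Suppose that $w=\cT(\zeta)x$ satisfies $|x|<\sqrt\eta\,\|w\|$. Define
\[
\Pi y=\|w\|^{-2}\big((y,w)_V\,x+(y,\bar w)_V\,\bar x\big).
\]
This operator is real. Since $x\perp\bar x$ in $H$ and $w\perp\bar w$ in $V$, it has norm $|x|/\|w\|$ and satisfies $\Pi w=x$. But then $T(I-\phi+\phi\Pi)w=\zeta w$, a contradiction.

Finally, $\sum w_n\zeta^{-n}=\cT(\zeta)\sum x_n\zeta^{-n}$. Parseval's identity on circles $|\zeta|=r$, with $r\searrow1$, gives \eqref{l2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(b)]
Linearize about $U_*$. There is $\varphi\in\cH$ satisfying \eqref{quot} and $T\varphi=\rho\varphi$, with $|\rho|\ge e^{c\delta G}$. Whatever the filter,
\[
\big(\rho-T(I-\phi)\big)\varphi=T\phi\varphi,
\]
so $\cT(\rho)\varphi=\varphi$. The function $\zeta\cT(\zeta)\varphi$ is holomorphic for $|\zeta|>1$, including at infinity. The maximum principle and Lemma \ref{gainlem} give $|\rho|\|\varphi\|\le\eta^{-1/2}|\varphi|$. Now apply \eqref{quot}.
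\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(c)]
Write $P=P_\lambda$ and $Q=Q_\lambda$.

\emph{The bound on $\lambda$.} We work on the large torus of Proposition \ref{visc}, where $\lambda$ and $\delta$ are replaced by constant multiples of $\lambda/G$ and $\delta G$. It suffices to show that $TQ$ has an eigenvalue outside the unit disc when these rescaled parameters are small. Here $T=e^{\delta\cL}$, and operator norms are taken on $\cH$.

The energy estimate gives $\|e^{t\cL}\|\le e^{Ct}$. The divergence form of $\cB$ and Bernstein's inequality give
\[
\|e^{-\nu_0tA}\cB\|\le Ct^{-1/2},\qquad\|P\cB\|+\|\cB P\|\le C\sqrt\lambda.
\]
Put $T'=QTQ+e^{-\nu_0\delta A}P$. Duhamel's formula then yields, for $t,\delta\le1$,
\begin{equation}\label{pert}
\|e^{t\cL}-e^{-\nu_0tA}\|\le C\sqrt t,\qquad\|T-T'\|\le C\delta\sqrt\lambda.
\end{equation}

Let $z\in\partial\mathbb D$ and $x\in\cH$, and set
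\[
y=(e^{z\delta}-T)x,\qquad w=\frac1\delta\int_0^\delta e^{-zt}e^{t\cL}x\,dt.
\]
Then $(z-\cL)w=\delta^{-1}e^{-z\delta}y$, so $|w|\le C|y|/\delta$. By the first bound in \eqref{pert},
\[
y+w=\psi(\nu_0\delta A)x+O(\sqrt\delta\,|x|),\qquad\psi(s)=(1-e^{-s})(1+1/s)\ge1.
\]
For small $\delta$ we conclude that $|x|\le C|y|/\delta$. Thus the resolvent of the compact operator $T$ is bounded by $C/\delta$ on the curve $e^{\delta\partial\mathbb D}$.

This curve encloses an eigenvalue of $T$. By the second bound in \eqref{pert} and the continuity of Riesz projections, it also encloses an eigenvalue of $T'$ when $\lambda$ is small. That eigenvalue has modulus greater than one. It therefore belongs to $QTQ$, and hence to $TQ$. Since $TQ$ is the linearized error map for $I_h=P_\lambda$, and is also the case $\Pi=0$ in the proof of Lemma \ref{gainlem}, stability requires $\lambda\ge cG$ in the original units.

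\emph{The bound on $\eta$.} We return to the original units and assume $\lambda\ge cG$. We apply \eqref{l2} on the space of fields whose Fourier modes all have $k_1=\alpha$, for a positive integer $\alpha$. Let $c_0\le1$ be a small constant fixed below.

If $\lambda\delta\ge c_0$, take $U=0$ and $\alpha=\lfloor\sqrt{c_0/\delta}\rfloor$. A single input $x_0$ in the mode $(\alpha,0)$ gives $1/\eta\ge\alpha^2e^{-2\alpha^2\delta}\ge c/\delta$.

Suppose instead that $\lambda\delta<c_0$. We use a shear flow to sweep a wave packet across the cutoff. Let $\chi$ be a fixed smooth odd periodic function with $\chi(y)=-y$ for $|y|\le1$. Take the steady solution $U=(cG\chi(x_2),0)$, with $c$ chosen so that $|AU|\le G$. Set
\[
\alpha=\lfloor\sqrt{\lambda/2}\rfloor,\qquad j=\lfloor\sqrt{\lambda-\alpha^2}\rfloor,\qquad q=cG\alpha.
\]
Then $P$ retains exactly the modes with $|k_2|\le j$, and $q$ is at least a constant multiple of $G^{3/2}$.

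Fix $g\in C_c^\infty(-1,1)$. Let $y(t)$ be the velocity field with vorticity
\[
\xi(t)=g(x_2)\exp\big(i\alpha x_1+i(j-M+qt)x_2\big),
\]
with $g$ normalized so that $\|y(t)\|=1$. Then $\xi_t+U\cdot\nabla\xi=0$. The Fourier coefficients of $\xi$ are proportional to $\widehat g(k_2-j+M-qt)$. For a large absolute constant $M$, and $G$ large enough that $j\ge M$, the rapid decay of $\widehat g$ gives
\[
\|Qy(0)\|\le\tfrac18,\qquad\|Py(t)\|\le C(1+qt)^{-1}.
\]

Since $G\le C\lambda$, we have $|\Delta\xi|+|y\cdot\nabla\curl U|\le C\lambda$ for $t\le1/\lambda$. So $y$ solves the linearized equations up to an error of norm $C\lambda$ in $V$. The linearized semigroup has norm at most $e^{C\lambda t}$ on $V$.

Let $n_*=\lfloor c_0/(\lambda\delta)\rfloor\ge1$. Choose $x_n=Py(n\delta)$ for $0\le n<n_*$, and $x_n=0$ afterwards. For $n<n_*$, the differences $e_n=w_n-y(n\delta)$ satisfy $Qw_n+x_n-y(n\delta)=Qe_n$, and hence
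\[
\|e_{n+1}\|\le e^{C\lambda\delta}\big(\|Qe_n\|+C\lambda\delta\big),\qquad\|Qe_0\|\le\tfrac18.
\]
If $c_0$ is small, it follows that $\|w_n\|\ge\frac12$ for $1\le n\le n_*$. Therefore
\[
\sum_n\|w_n\|^2\ge\frac{c}{\lambda\delta},\qquad
\sum_n|x_n|^2\le\frac C{\alpha^2}\sum_{n\ge0}(1+qn\delta)^{-2}\le\frac C\lambda\Big(1+\frac1{q\delta}\Big).
\]
Now \eqref{l2} gives $1/\eta\ge c/(\delta+1/q)\ge c\min(1/\delta,G^{3/2})$.
\end{proof}

\section{Conclusions}

A minimal time between observations is not needed for the algorithm of \cite{COT} to converge. Frequent insertion through a sharp cutoff does have a cost, because the large-scale flow carries interpolation errors across the cutoff. That cost raises the required resolution from order $G$ to at least order $G^{3/2}$. The Helmholtz filter avoids it and attains the order $G$, which is optimal for both classes of interpolants.

Three quantitative gaps remain. For the sharp filter with $\delta\le G^{-3/2}$, we have not decided between $G^{3/2}$ and $G^2\log G$. For long time steps, the exponents in Corollary \ref{cor} differ by a factor $\sqrt{\log G}$, and logarithms likewise separate the range of validity of \eqref{opt} from $\delta\sim1/G$. For type-II interpolants we obtain the optimal order only when $\delta\lesssim G^{-3}$.

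Finally, the lower bounds concern the worst force with a given Grashof number. Apart from the statement about $I_h=P_\lambda$, they also concern the worst interpolant in the class. A particular array of nodes, or a force confined to large scales, may need fewer observations.

\begin{thebibliography}{99}
\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo, Non-uniqueness of Leray solutions of the forced Navier--Stokes equations, \emph{Ann. of Math.} 196 (2022), 415--455.
\bibitem{AOT} A. Azouani, E. Olson and E. S. Titi, Continuous data assimilation using general interpolant observables, \emph{J. Nonlinear Sci.} 24 (2014), 277--304.
\bibitem{BB} A. Biswas and M. Branicki, A unified framework for the analysis of accuracy and stability of a class of approximate Gaussian filters for the Navier--Stokes equations, arXiv:2402.14078.
\bibitem{Brett} C. E. A. Brett, K. F. Lam, K. J. H. Law, D. S. McCormick, M. R. Scott and A. M. Stuart, Accuracy and stability of filters for dissipative PDEs, \emph{Physica D} 245 (2013), 34--45.
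\bibitem{CFMS} \'A. Castro, D. Faraco, F. Mengual and M. Solera, A proof of Vishik's nonuniqueness theorem for the forced 2D Euler equation, arXiv:2404.15995.
\bibitem{COT} E. Celik, E. Olson and E. S. Titi, Spectral filtering of interpolant observables for a discrete-in-time downscaling data assimilation algorithm, \emph{SIAM J. Appl. Dyn. Syst.} 18 (2019); arXiv:1809.08654.
\bibitem{CD} A. Cheskidov and M. Dai, The number of degrees of freedom for the 2D Navier--Stokes equation: a connection with Kraichnan's theory of turbulence, arXiv:2112.11606.
\bibitem{CFL} A. \c{C}\i b\i k, R. Fang and W. Layton, Modular data assimilation for flow prediction, arXiv:2506.19002.
\bibitem{CF} P. Constantin and C. Foias, \emph{Navier--Stokes Equations}, University of Chicago Press, 1988.
\bibitem{DFT} J. C. Doyle, B. A. Francis and A. R. Tannenbaum, \emph{Feedback Control Theory}, Macmillan, 1992.
\bibitem{FMT} C. Foias, C. F. Mondaini and E. S. Titi, A discrete data assimilation scheme for the solutions of the two-dimensional Navier--Stokes equations and their statistics, \emph{SIAM J. Appl. Dyn. Syst.} 15 (2016), 2109--2142.
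\bibitem{HOT} K. Hayden, E. Olson and E. S. Titi, Discrete data assimilation in the Lorenz and 2D Navier--Stokes equations, \emph{Physica D} 240 (2011), 1416--1425.
\bibitem{JT} D. A. Jones and E. S. Titi, Upper bounds on the number of determining modes, nodes, and volume elements for the Navier--Stokes equations, \emph{Indiana Univ. Math. J.} 42 (1993), 875--887.
\bibitem{V} M. Vishik, Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, Parts I and II, arXiv:1805.09426 and arXiv:1805.09440.
\end{thebibliography}

\end{document}
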